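\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Level sets of monotone Sobolev functions]{Level sets of planar monotone Sobolev functions:\\ a short proof by subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ntalampekos proved that almost every level set of a continuous monotone Sobolev function in the plane is an embedded topological $1$-manifold of locally finite length. We give a short elementary proof. Suitable grids cut a typical level set into finitely many connected pieces, each with exactly two ends. Refining the grids parametrizes the level set, and counting the pieces bounds its length.
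\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be open. A continuous function $u\colon\Omega\to\R$ is \emph{monotone}, in the sense of Lebesgue, if for every nonempty open set $U$ with compact closure in $\Omega$, the maximum and minimum of $u$ on $\overline U$ are attained on $\partial U$. Throughout, $u$ is continuous and monotone, and $A_t=u^{-1}(t)$. We prove the main theorem of \cite{N}, which is Theorem~1.4 there.

\begin{theorem}[Ntalampekos]\label{main}
Let $u\in W^{1,p}_{\loc}(\Omega)$, $1\le p\le\infty$, be continuous and monotone. Then for almost every $t\in\R$ the set $A_t$ has locally finite Hausdorff measure $\HH$ and is an embedded $1$-dimensional topological submanifold of $\R^2$. That is, each point of $A_t$ has an open neighborhood $U$ with a homeomorphism $U\to\R^2$ that takes $U\cap A_t$ onto $\R\times\{0\}$.
\end{theorem}

\subsection*{Previous work}
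Alberti, Bianchini and Crippa \cite{ABC} described the components of almost every level set of a compactly supported Lipschitz function in the plane. Ntalampekos extended their description to continuous Sobolev functions and deduced Theorem~\ref{main}. His proof has four stages.
\begin{enumerate}
\item The Sobolev coarea formula \cite{MSZ} gives finite length.
\item Continua of finite length are Peano continua \cite{EH}. Arcwise connectedness, the non-cut-point characterization of the arc, and Moore's triod theorem \cite{M} then classify the components of a typical level within a compact set.
\item An exhaustion argument treats noncompact components.
\item Monotonicity, Zoretti's theorem and the Riemann mapping theorem are used to show that components do not accumulate. A further argument excludes endpoints, and the Schoenflies theorem gives the charts.
\end{enumerate}
Esmayli, Ikonen and Rajala \cite{EIR} proved a coarea inequality for monotone functions on metric surfaces. It can replace stage (1), but for the manifold property they invoke \cite{N}. Zhong \cite{Z} recently showed that the manifold property fails in dimensions $n\ge3$. I know of no earlier proof of Theorem~\ref{main} that avoids stages (2)--(4).

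\subsection*{What is new}
The contribution is the proof. Apart from the final use of the Schoenflies theorem, one subdivision argument replaces all four stages, and none of the other theorems listed in them is needed. The argument gives the following statement, which assumes no differentiability.

All rectangles are closed, nondegenerate and parallel to the axes. A \emph{grid} in a rectangle $Q$ is the union of $\partial Q$ and finitely many horizontal and vertical segments joining opposite sides of $Q$. It cuts $Q$ into rectangles, called \emph{cells}. A \emph{grid sequence} is a sequence of grids $\partial Q=G_0\subset G_1\subset\cdots$ such that the largest diameter $\delta_n$ of a cell of $G_n$ tends to $0$. We put
\[
N_n(t)=\#(A_t\cap G_n).
\]
A \emph{crosscut} of $Q$ is a homeomorphic copy of $[0,1]$ in $Q$ that meets $\partial Q$ exactly in its two endpoints.

\begin{proposition}\label{prop}
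Fix a grid sequence in a rectangle $Q\subset\Omega$. There is a countable set $E\subset\R$ with the following property. If $t\notin E$ and $N_n(t)<\infty$ for all $n$, then $A_t\cap Q$ is a union of finitely many disjoint crosscuts of $Q$, and
\begin{equation}\label{length}
\HH(A_t\cap Q)\le\liminf_{n\to\infty}\delta_nN_n(t).
\end{equation}
\end{proposition}

The other theorems of \cite{N}, on non-monotone functions, metric surfaces and approximation, are neither used nor reproved here.

Several of the devices below are borrowed. Discarding extremal values and finishing with the Schoenflies theorem follow \cite{N}. Lemma~\ref{atleast} uses the Borsuk--Eilenberg method of studying separation through continuous arguments \cite{E}. Lemma~\ref{atmost} is a boundary version of the pigeonhole idea behind Moore's theorem \cite{M}; the point is that it applies to sets not yet known to contain any arc. Building an arc from nested chains is classical; see \cite[\S31]{W}.

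\subsection*{Textbook facts used}
\begin{itemize}
\item[(A)] A continuous $u\in W^{1,1}_{\loc}(\Omega)$ is absolutely continuous on almost every vertical segment across a rectangle $I\times J\subset\Omega$, and
$\int_I\Var_J u(x,\cdot)\,dx\le\int_{I\times J}|\nabla u|$. The same holds for horizontal segments \cite[\S4.9.2]{EG}.
\item[(B)] If $f$ is a continuous real function on a compact interval, then $t\mapsto\#f^{-1}(t)$ is measurable and $\int_\R\#f^{-1}(t)\,dt=\Var f$ \cite{B}.
\item[(C)] A continuous complex function $f$ without zeros on a rectangle can be written as $f=|f|e^{i\theta}$ with $\theta$ real and continuous.
\item[(D)] Let $a,b,a',b'$ be distinct points, in this cyclic order, on the boundary of a rectangle $R$. Two compact connected subsets of $R$, one containing $a,a'$ and the other $b,b'$, must meet. (The appendix recalls how this follows from (C).)
\item[(E)] Every Jordan curve is mapped onto the unit circle by some homeomorphism of $\R^2$. This is the Schoenflies theorem; see \cite{T}.
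\end{itemize}

\section{Two lemmas on boundary points}

In this section $R\subset\Omega$ is a rectangle. The first lemma is the only place where monotonicity is used.

\begin{lemma}[At least two]\label{atleast}
Suppose that every point of $A_t\cap R$ lies in the closures of both $R\cap\{u>t\}$ and $R\cap\{u<t\}$. Then every nonempty set $K$ that is open and closed in $A_t\cap R$ contains at least two points of $\partial R$.
\end{lemma}

\begin{proof}
The sets $K$ and $(A_t\cap R)\setminus K$ are compact and disjoint. Choose a continuous $g\colon R\to\R$ equal to $1$ on the first and to $-1$ on the second. Then
\[
f=g+i(u-t)
\]
has no zeros in $R$. Fix $x\in K$, so that $f(x)=1$. By (C), write $f=|f|e^{i\theta}$ with $\theta(x)=0$. Wherever $\theta=0$ we have $u=t$ and $g>0$. Thus all zeros of $\theta$ lie in $K$.

Since $u-t=|f|\sin\theta$, the functions $u-t$ and $\theta$ have the same sign near $x$. Hence $U=\{y\in R:\theta(y)>0\}$ contains a point where $u>t$. If $U$ missed $\partial R$, it would be open in the plane, with $\theta=0$ and therefore $u=t$ on $\partial U$. This contradicts monotonicity. So $\theta$ is positive at some point of $\partial R$, and likewise negative at another. It therefore vanishes inside each of the two arcs of $\partial R$ between these points.
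\end{proof}

\begin{lemma}[At most two]\label{atmost}
For all but countably many $t$, every component of $A_t\cap R$ contains at most two points of $\partial R$.
\end{lemma}

\begin{proof}
Orient $\partial R$ and fix a countable dense set $D\subset\partial R$. A component with three points on $\partial R$ meets each of three disjoint closed arcs $I_1,I_2,I_3\subset\partial R$ with endpoints in $D$. There are countably many such triples of arcs, so it suffices to show that no triple serves two different levels.

Suppose that components $C,C'$ from different levels contain points $a_i\in C\cap I_i$ and $b_i\in C'\cap I_i$ for $i=1,2,3$. In each arc $I_i$, the point $a_i$ comes either before or after $b_i$. The same alternative occurs in two of the arcs, say $I_1$ and $I_2$. Then the pairs $\{a_1,a_2\}$ and $\{b_1,b_2\}$ alternate around $\partial R$. By (D), $C$ meets $C'$, which is impossible.
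\end{proof}

\section{Proof of Proposition \ref{prop}}

Call the cells of $G_n$ the \emph{$n$-cells}. For every $n\ge0$ and every $n$-cell $R$, put into $E$ the maximum and minimum of $u$ on $R$, the values of $u$ at the corners of $R$, and the exceptional values of Lemma~\ref{atmost}. Then $E$ is countable. Fix $t\notin E$ with all $N_n(t)$ finite.

\subsection*{Step 1: strands}
Let $R$ be an $n$-cell. Each point of $A_t\cap R$ lies in arbitrarily small cells $R'\subset R$, and $\min_{R'}u<t<\max_{R'}u$ because $t\notin E$. So Lemma~\ref{atleast} applies. It shows that a partition of $A_t\cap R$ into nonempty relatively open and closed sets has at most $N_n(t)$ members. In a partition with the largest number of members, each member is connected. Hence $A_t\cap R$ has finitely many components, each relatively open and closed.

By Lemmas \ref{atleast} and \ref{atmost}, each component has \emph{exactly two} points on $\partial R$. We call these components \emph{$n$-strands}, and the two points their \emph{ends}. Strands of the same $n$-cell are disjoint, and different $n$-cells meet only along their boundaries. Also, $A_t$ contains no corner of a cell. Therefore:
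\begin{itemize}
\item[$(*)$] Distinct $n$-strands can meet only at common ends. A point of $A_t\cap G_n$ lies in one or two $n$-cells, and is an end of exactly one strand in each.
\end{itemize}
Counting ends, we see that there are at most $N_n(t)$ $n$-strands. They cover $A_t\cap Q$ and have diameter at most $\delta_n$. This proves \eqref{length}. It remains to show that each $0$-strand is an arc between its ends.

\subsection*{Step 2: chains}
Let $S$ be a strand of an $m$-cell $R$, and let $n\ge m$. Consider those strands of the $n$-cells inside $R$ that meet $S$. They are connected subsets of $A_t\cap R$, so they lie in $S$, and their union is $S$. Regard them as the edges of a finite graph whose vertices are their ends, with multiple edges allowed.

This graph is connected, since otherwise $(*)$ would split $S$ into two disjoint nonempty compact sets. A vertex lies in exactly one $n$-cell inside $R$ if it is on $\partial R$, and in exactly two otherwise. By $(*)$, the two ends of $S$ have degree $1$ and all other vertices have degree $2$. So the graph is a simple path between the ends of $S$.

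We call the list of its edges, in order, the \emph{$n$-chain} of $S$. By $(*)$, two members of a chain meet if and only if they are equal or consecutive.

\subsection*{Step 3: parametrization}
Let $C$ be a $0$-strand with ends $a,b$, and order its chains from $a$ to $b$. By Step~2, the $(n+1)$-chain of $C$ arises from the $n$-chain by replacing each member $S$ with the $(n+1)$-chain of $S$.

We subdivide $[0,1]$ in the same way. Put $I_0(C)=[0,1]$. When $S$ is replaced by $S'_1,\dots,S'_k$, cut $I_n(S)$ into $k$ equal closed intervals $I_{n+1}(S'_1),\dots,I_{n+1}(S'_k)$, from left to right. At each stage the intervals tile $[0,1]$ in the order of the chain. So for members $S,T$ of the $n$-chain of $C$,
\begin{equation}\label{match}
S\cap T\ne\emptyset\iff I_n(S)\cap I_n(T)\ne\emptyset .
\end{equation}
Every strand has positive diameter, so it is eventually split into at least two. As each chain is finite, the largest length of an interval at any stage is at least halved at some later stage. Hence this length tends to $0$.

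A nested sequence $C=S_0\supset S_1\supset\cdots$, with $S_n$ in the $n$-chain of $C$, thus determines a single point $x\in\bigcap S_n$ and a single number $s\in\bigcap I_n(S_n)$. Every $x\in C$ and every $s\in[0,1]$ arises in this way. If a second sequence $(T_n)$ determines $x'$ and $s'$, then \eqref{match} gives
\[
x=x'\iff S_n\cap T_n\neq\emptyset\ \text{for all }n
\iff I_n(S_n)\cap I_n(T_n)\ne\emptyset\ \text{for all }n\iff s=s'.
\]
So $s\mapsto x$ is a well-defined bijection $[0,1]\to C$, with $0\mapsto a$ and $1\mapsto b$. If $|s-s'|$ is less than the shortest length of an interval at stage $n$, then $I_n(S_n)$ meets $I_n(T_n)$, and $|x-x'|\le2\delta_n$ by \eqref{match}. The bijection is therefore continuous, and by compactness it is a homeomorphism. Thus $C$ is a crosscut.\qed

\section{Proof of Theorem \ref{main}}

Since $W^{1,p}_{\loc}\subset W^{1,1}_{\loc}$, fact (A) applies. It shows that every point of $\Omega$ is interior to a rectangle $Q\subset\Omega$ on whose four sides $u$ has finite variation. The interiors of countably many such rectangles cover $\Omega$. So it suffices to prove the theorem in the interior of one of them, $Q=I\times J$.

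\subsection*{Choice of grids}
Let $G_0=\partial Q$. For $n\ge1$, cut $I$ into $2^n$ equal intervals. In each, pick a point $x$ at which $\Var_Ju(x,\cdot)$ is at most its mean over that interval. By (A), the variations of $u$ on the resulting segments $\{x\}\times J$ add up to at most $2^n|I|^{-1}\int_Q|\nabla u|$. Choose $2^n$ horizontal segments in the same way, and add all these segments to $G_{n-1}$ to obtain $G_n$.

Then $\delta_n\le2^{1-n}\diam Q$. Summing a geometric series, we find that the variations of $u$ on all the segments $\sigma$ making up $G_n$ add up to at most $M2^n$, with $M$ independent of $n$. Put $\widetilde N_n(t)=\sum_\sigma\#(A_t\cap\sigma)\ge N_n(t)$. By Fatou's lemma and (B),
\[
\int_\R\liminf_{n\to\infty}2^{-n}\widetilde N_n(t)\,dt
\le\liminf_{n\to\infty}2^{-n}\int_\R\widetilde N_n(t)\,dt\le M .
\]
Hence $\liminf_n\delta_nN_n(t)<\infty$ for almost every $t$. For such $t$ every $N_n(t)$ is finite, because $N_n(t)$ is nondecreasing in $n$. By Proposition~\ref{prop}, for almost every $t$ the set $A_t\cap Q$ has finite $\HH$ measure and is a finite disjoint union of crosscuts.

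\subsection*{Charts}
Fix such a $t$, and let $x\in A_t$ be interior to $Q$. Close the crosscut through $x$ with an arc of $\partial Q$ to form a Jordan curve $\Gamma$. Since $\partial Q$ and the other crosscuts have positive distance from $x$, the sets $A_t$ and $\Gamma$ agree near $x$. By (E), a homeomorphism $h$ of $\R^2$ maps $\Gamma$ onto the unit circle. Polar coordinates near $h(x)$, composed with $h$, map a neighborhood $U$ of $x$ onto an open rectangle and $U\cap A_t$ onto its midline. This gives the required chart.\qed

\begin{remark}
Finite length played no role in the topological part of the proof. Suppose only that there are dense families of horizontal and of vertical lines whose compact segments in $\Omega$ each meet almost every level of $u$ in a finite set. Taking the grids from these lines, we again find that almost every level is an embedded $1$-manifold. For example, $u(x,y)=y-x\sin(1/x)$, with $u(0,y)=y$, satisfies this hypothesis, although none of its levels has locally finite length.
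\end{remark}

\section*{Appendix: the standard proof of (D)}

Identify $R$ with a closed disc in $\mathbb C$. If the two sets were disjoint, they would have disjoint connected relatively open neighborhoods. These contain disjoint paths $\alpha$ from $a$ to $a'$ and $\beta$ from $b$ to $b'$. By (C), the map $F(s,r)=\alpha(s)-\beta(r)$ has winding number $0$ about the origin along $\partial[0,1]^2$.

Deform $\alpha$ and $\beta$ linearly into the chords with the same endpoints. No zero of $F$ appears on $\partial[0,1]^2$, because each endpoint of one path is an extreme point of the disc that lies neither on the other path nor on the other chord. The two chords cross, so for them $F$ is an invertible affine map with a zero inside the square. Its winding number is $\pm1$, a contradiction.\qed

\end{document}
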